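\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bW}{\mathbf W}
\newcommand{\ff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\tp}{\;\mathsf{sort}}
\newcommand{\ctx}{\;\mathsf{ctx}}
\newcommand{\Ht}{\mathsf{ht}}
\newcommand{\Type}{\mathcal S}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1 (#2).}}

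\title{A short proof that the tensor product of\\ generalized algebraic theories is a theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Almeida defined the tensor product $\bbA\otimes\bbB$ of two generalized algebraic theories by an algorithm on judgments. He proved that the algorithm takes pairs of derivable judgments to derivable judgments, so that $\bbA\otimes\bbB$ is again a theory. We give a short proof of this theorem, for the same algorithm and for arbitrary theories, including those with sort equality axioms.

We arrange derivations in stages, so that an axiom is applied only after its whole justification has been instantiated, and we treat all ways of running the algorithm at once. One substitution lemma and a six-step induction then suffice. Two-sided substitution and the isomorphism $\bbA\otimes\bbB\cong\bbB\otimes\bbA$ follow in a few lines.
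\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two equational theories can be combined into a third, whose models carry both structures and in which every operation of the first commutes with every operation of the second. This is Freyd's tensor product \cite{Fre66}. Its axioms obviously make sense, because in an equational theory any two terms can be equated.

In Cartmell's generalized algebraic theories \cite{Car78,Car86}, sorts may depend on terms, and whether an axiom makes sense depends on what the other axioms prove. A list of axioms is at first only a \emph{pretheory}. It is a \emph{theory} when each axiom is well-formed.

\subsubsection*{Tensor products of dependently sorted theories}

Almeida \cite{Alm25} extended Freyd's construction to this setting. For ten combinations of kinds of judgment, he builds a judgment $J\odot J'$ from derivable judgments $J$ of $\bbA$ and $J'$ of $\bbB$. The products of axioms are the axioms of a pretheory $\bbA\otimes\bbB$. For example, the theory of categories tensored with itself gives the theory of strict double categories. His main result \cite[Theorem 5.2]{Alm25} is the following.

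\begin{theorem*}
Let $J$ and $J'$ be derivable judgments of generalized algebraic theories $\bbA$ and $\bbB$. Whenever $J\odot J'$ is defined, it is derivable in $\bbA\otimes\bbB$. Hence $\bbA\otimes\bbB$ is a theory.
\end{theorem*}

The proof in \cite[\S\S4--5]{Alm25} is an induction on the product of the heights of $J$ and $J'$. It uses seventeen auxiliary statements with numerical side conditions, and then distinguishes fifty cases according to the last inference rules. The sequel \cite{Alm26a} constructs a tensor product of contextual categories abstractly, but identifying it with the syntactic one starts from the theorem above. The resulting monoidal structure is studied further in \cite{Alm26b}. We know of no other proof of the theorem.

\subsection*{Contributions of the present work}

We give a much shorter proof. It uses the definition of $\odot$ from \cite{Alm25} and none of the lemmas of that paper. The only results we import are Cartmell's structural lemmas, which are stated in the appendix.

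\subsubsection*{A brief overview of the proof}

The difficulty is a circularity. To type a tensor expression one substitutes into an axiom of $\bbA\otimes\bbB$. But tensoring commutes with substitution only up to derivable equality, and deriving that equality requires typing other tensor expressions. These come from substitution instances of the derivations that justify the axioms. Such instances need not occur in the derivation one is inducting on.

We therefore change what the induction runs over. A \emph{stage} is a collection of expressions and equations, built in rounds. An instance of an axiom may be added only when the same instance of its entire justification is already present. Every derivable judgment holds in some stage. With this arrangement, everything needed to compare a substituted tensor expression with the intended one is supplied by the induction hypothesis. The inference rules are examined only once, and for one theory at a time.

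We also forget the choices made by the algorithm. At each pair of operations it must decide which one to put outside. We allow both decisions everywhere and prove that all the results are equal. This makes the argument symmetric in $\bbA$ and $\bbB$. Up to that symmetry $\bbA\otimes\bbB$ has six kinds of axiom, and the induction has one step for each.

Several ingredients come from earlier work. The construction, the use of canonical sorts, and the plan of an induction on two heights are Almeida's. He also observed that reversing the algorithm's choice gives provably equal results \cite[\S8]{Alm25}, a fact he deduces from the theorem. Filling a grid from its two smaller rectangles is the usual Reedy induction; compare \cite{KL21} and the induction on axioms in \cite{Alm26a}. Treating a translation as a relation whose outputs are then proved equal is familiar from \cite{Our05,WST19}. Stages are related to the well-founded presentations of \cite{BHL20}, and Lemma \ref{lem:transport} to substitution lemmas that keep track of heights, as in \cite{Pal19}.

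\subsection*{Organization of the text}

\begin{itemize}[noitemsep]
\item Section \ref{sec:tensor} recalls the construction and introduces its choice-free version.
\item Section \ref{sec:stages} defines stages and shows that they exhaust the derivable judgments.
\item Section \ref{sec:consequences} states the induction hypothesis and derives the substitution lemma from it.
\item Section \ref{sec:induction} carries out the induction and proves the theorem.
\item Section \ref{sec:further} gives two corollaries.
\item The appendix fixes the inference rules and the notation $\approx$ for derivable equality.
\end{itemize}

\section{The tensor product of generalized algebraic theories}
\label{sec:tensor}

Fix theories $\bbA$ and $\bbB$. We write $x,S,s$ for variables, sort symbols and term symbols of $\bbA$, and $y,T,t$ for those of $\bbB$. The alphabet of $\bbA\otimes\bbB$ has variables $xy$, sort symbols $ST$, and term symbols $sT$ and $St$.

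\subsection{Expressions from pairs of sorted terms}

We work over a precontext $\bX$ of $\bbA$ and a precontext $\bY$ of $\bbB$. The \emph{canonical sort} $\Type(u)$ of a term is its declared sort if $u$ is a variable. If $u=s(\ff)$ and $s$ is introduced by $\bZ\vdash s(\mathbf z):U$, then $\Type(u)=U[\ff]$.

A \emph{sorted term} $u^U$ is a pair consisting of a term expression and a sort expression. \emph{A bare term $u$, used where a sorted term is expected, stands for $u^{\Type(u)}$.} For $a=u^U$ with $U=S(\sigma_1,\dots,\sigma_k)$, put
\[
\hat a=(\sigma_1,\dots,\sigma_k,a),\qquad\qquad a[\ff]=u[\ff]^{U[\ff]}.
\]
Matrices are read as lists in lexicographic order, and $\partial$ deletes the last entry of a list.

Let $a=u^U$ and $b=v^V$, where $U$ and $V$ have head symbols $S$ and $T$. Define two terms and a sort by the following recursion:
\begin{align*}
a\otimes b&=\begin{cases}
xy&\text{if $u=x$ and $v=y$ are variables},\\
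sT(\mathbf u\otimes\hat b)&\text{if $u=s(\mathbf u)$ and $v$ is a variable},\\
St(\hat a\otimes\mathbf v)&\text{if $v=t(\mathbf v)$},
\end{cases}\\
a\bullet b&=\begin{cases}
a\otimes b&\text{if $u$ is a variable},\\
sT(\mathbf u\bullet\hat b)&\text{if $u=s(\mathbf u)$},
\end{cases}\\
\langle a,b\rangle&=ST\big(\partial(\hat a\bullet\hat b)\big).
\end{align*}
For lists $\mathbf a$ and $\mathbf b$, the matrix $\mathbf a\otimes\mathbf b$ has entries $a_i\otimes b_j$. The matrix $\mathbf a\bullet\mathbf b$ is the same, except that $\bullet$ is used in the last column. Note that $a\bullet b=a\otimes b$ if $u$ or $v$ is a variable. The recursion terminates when $u:U$ and $v:V$ are derivable; see Remark \ref{rem:termination}. Finally, $\bX\otimes\bY$ is the matrix of declarations $x_iy_j:\langle x_i,y_j\rangle$.

\subsection{The tensor product of judgments}
\label{subsec:judgments}

To a derivable judgment $J$ with context $\bX$ we attach a context $\bX^+$ and two sorted terms $a,a'$. Here $x$ is a fresh variable, chosen once for each $\bX$.
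\[
\begin{array}{l|lll}
J&\bX^+&a&a'\\\hline
\bX\vdash U\tp&\bX,x:U&x^U&x^U\\
\bX\vdash U\equiv U'\tp&\bX,x:U&x^U&x^{U'}\\
\bX\vdash u:U&\bX&u^U&u^U\\
\bX\vdash u\equiv u':U&\bX&u^U&u'^{\,U}
\end{array}
\]
Attach $\bY^+,b,b'$ to $J'$ in the same way. Then $J\odot J'$ is defined as follows, where the two kinds of judgment may occur in either order:
\begin{equation}\label{eq:odot}
\begin{array}{r@{\;\vdash\;}l@{\qquad}l}
\partial(\bX^+\otimes\bY^+)&\langle a,b\rangle\tp&\text{(sort, sort)},\\[2pt]
\partial(\bX^+\otimes\bY^+)&\langle a,b\rangle\equiv\langle a',b'\rangle\tp&\text{(sort eq., sort)},\\[2pt]
\bX^+\otimes\bY^+&a\otimes b:\langle a,b\rangle&\text{(term, sort)},\\[2pt]
\bX^+\otimes\bY^+&a\otimes b\equiv a'\bullet b':\langle a,b\rangle&\text{(term, sort eq.), (term, term), (term eq., sort)}.
\end{array}
\end{equation}

\begin{definition}[Almeida]
The pretheory $\bbA\otimes\bbB$ has an axiom $\alpha\odot\beta$ for each pair of axioms $\alpha$ of $\bbA$ and $\beta$ of $\bbB$ for which this judgment is defined.
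\end{definition}

\begin{remark}
These are the same expressions as in \cite[\S2]{Alm25}, where some of them are first specified by substitution. Take $x,y$ fresh, and let $\theta$ replace each $xy_j$ by $a\otimes y_j$ and $\theta'$ replace each $x_iy$ by $x_i\otimes b$. When neither term is a variable, that paper defines $a\otimes b$ as $(x^U\otimes b)\theta$ and $a\bullet b$ as $(a\otimes y^V)\theta'$. It obtains the sorts in the last two lines of \eqref{eq:odot} by applying $\theta$, $\theta'$ or both to $\langle x^U,y^V\rangle$. Induction on a canonically sorted term $w$ gives $(x^U\otimes w)\theta=a\otimes w$ and $(w\otimes y^V)\theta'=w\bullet b$, which turns those formulas into ours.
\end{remark}

\subsection{Products}

\begin{definition}
With $a,b,S,T$ as above, the \emph{products} of $(a,b)$ are defined inductively. They are
\begin{itemize}[noitemsep]
\item the variable $xy$, if $u=x$ and $v=y$ are variables;
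\item the \emph{left products} $sT(\mathbf u\cdot\hat b)$, if $u=s(\mathbf u)$;
\item the \emph{right products} $St(\hat a\cdot\mathbf v)$, if $v=t(\mathbf v)$.
\end{itemize}
Here $\mathbf a\cdot\mathbf b$ denotes \emph{any} matrix whose $(i,j)$ entry is a product of $(a_i,b_j)$. A \emph{product sort} of $(a,b)$ is any expression $ST(\partial(\hat a\cdot\hat b))$. A \emph{product context} of $\bX$ and $\bY$ declares each $x_iy_j$ with some product sort of $(x_i,y_j)$, in some linear order refining the product order on the pairs $(i,j)$.
\end{definition}

Left products do not depend on $U$, and right products do not depend on $V$. The proof uses only the following facts about the ingredients of \eqref{eq:odot}:
\begin{itemize}[noitemsep]
\item $a\otimes b$ and $a\bullet b$ are products, one right and one left if neither $u$ nor $v$ is a variable;
\item $\langle a,b\rangle$ is a product sort, and $\bX\otimes\bY$ is a product context.
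\end{itemize}
Every argument below therefore has a mirror image, with the roles of $\bbA$ and $\bbB$ exchanged.

\section{Stages}
\label{sec:stages}

This section concerns a single theory.

\begin{definition}
A \emph{fragment} $P$ consists of a precontext, a set of expressions in its variables, and an equivalence relation $\sim$ on that set which never relates a sort to a term. We write $e\in P$ for membership. We require that $P$ contain its variables and the canonical sort of each of its terms.

Write $u^U\in P$ if $u\in P$ and $\Type(u)\sim U$. An assertion \emph{holds in $P$} under the following conditions:
\[
\begin{array}{ll@{\qquad\qquad}ll}
U\tp&\text{if }U\in P,& U\equiv U'\tp&\text{if }U\sim U',\\
u:U&\text{if }u^U\in P,& u\equiv u':U&\text{if }u\sim u'\text{ and }u^U,u'^{\,U}\in P.
\end{array}
\]
Let $G$ be a fragment with precontext $(z_i:Z_i)_i$. A \emph{map} $\ff:G\to P$ is a list of terms such that each $f_i:Z_i[\ff]$ holds in $P$, and such that $e\sim e'$ in $G$ implies $e[\ff]\sim e'[\ff]$ in $P$.
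\end{definition}

A map satisfies $\Type(u[\ff])\sim\Type(u)[\ff]$ for each term $u\in G$. For a variable this is the definition, and otherwise the two sides are identical. Hence maps preserve the assertions that hold, and maps compose.

\begin{definition}
\emph{Stages} are fragments defined by induction on their \emph{height}. The empty fragment is the only stage of height $0$. Let $P$ be a stage, and let $\alpha=(\bZ\vdash K)$ be an axiom.
\begin{itemize}[noitemsep]
\item The instance $K[\ff]$ is \emph{ready over $P$} if $\ff$ is a map $G\to P$, where $G$ is a stage with precontext $\bZ$ in which the presuppositions of $\alpha$ hold, and $\Ht(G)\le\Ht(P)$. (The presupposition $\bZ\ctx$ imposes no condition.)
\item A \emph{congruence pair over $P$} is a pair $(F(\ff),F(\ff'))$, where $F$ is a symbol and $f_i\sim f'_i$ in $P$ for all $i$.
\end{itemize}
A \emph{successor} of $P$ is obtained by the following operations, closing $\sim$ to an equivalence relation.
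\begin{enumerate}[label=(\roman*),noitemsep]
\item Adjoin any set of instances that are ready over $P$. For the axiom introducing $F$, this means adding the expression $F(\ff)$. For an equality axiom with sides $e,e'$, it means imposing $e[\ff]\sim e'[\ff]$.
\item Impose any set of congruence pairs over $P$ whose members are now present.
\item Optionally, extend the precontext by one variable $x:U$, where $U$ is now present.
\end{enumerate}
The stages of height $p+1$ are the successors of stages of height $p$. A stage $P$ of positive height remembers its predecessor $P^-$. A \emph{map of stages} is a map $G\to P$ that restricts to a map $G^-\to P^-$.
\end{definition}

A successor is a fragment, since the canonical sort of a term added in (i) is the image of a presupposition. All three operations may be empty, so the height of a stage can be raised at will. Ready instances and congruence pairs over $P$ remain so over its successors. This gives the property of stages that drives the proof:
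\begin{equation}\tag{$*$}\label{eq:star}
\parbox{0.88\textwidth}{Every non-variable expression of a stage $P$ comes from an instance that is ready over $P^-$; in particular, its arguments lie in $P^-$. The relation $\sim$ of $P$ is generated by congruence pairs over $P^-$ and by instances of equality axioms that are ready over $P^-$.}
\end{equation}

\begin{lemma}\label{lem:generic}
Let $\alpha=(\bZ\vdash K)$ be an axiom, with $\bZ^+,c,c'$ attached to it as in \S\ref{subsec:judgments}. Suppose that $K[\ff]$ is ready over $P^-$ and holds in $P$. If $\bZ^+=(\bZ,z:U)$, append to $\ff$ any term $u$ with $u^{U[\ff]}\in P$. Then $\ff$ is a map of stages $G\to P$, for a stage $G$ such that
\begin{itemize}[noitemsep]
\item $G^-$ has precontext $\bZ$, and the presuppositions of $\alpha$ hold in it;
\item $G$ has precontext $\bZ^+$, and $K$ holds in it, so that $c,c'\in G$;
\item $\Ht(G)\le\Ht(P)$.
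\end{itemize}
\end{lemma}

\begin{proof}
Let $G^-$ witness that $K[\ff]$ is ready. Adjoin $K$, which is ready over $G^-$ by the identity map, and the variable $z$ if there is one.
\end{proof}

\begin{lemma}\label{lem:transport}
Let $G$ be a stage with precontext $(z_i:Z_i)_i$, and let $P$ be a stage in which each $f_i\equiv g_i:Z_i[\ff]$ holds. Then $P$ has an iterated successor $P'$, with the same precontext, such that $\ff$ and $\bg$ are maps $G\to P'$ and $e[\ff]\sim e[\bg]$ for all $e\in G$.
\end{lemma}

\begin{proof}
We use induction on $\Ht(G)$, the case of height $0$ being trivial. Let $P_1$ be the stage obtained for $G^-$, with its height raised to at least $\Ht(G^-)$. Since maps compose, $\ff$ and $\bg$ take instances ready over $G^-$ to instances ready over $P_1$. They also take congruence pairs over $G^-$ to congruence pairs over $P_1$.

Form a successor $P'$ of $P_1$ by adjoining the images under $\ff$ and $\bg$ of everything that operations (i) and (ii) added to $G^-$. Impose also $e[\ff]\sim e[\bg]$ for each non-variable $e\in G$. These are congruence pairs over $P_1$, because the arguments of $e$ lie in $G^-$. For the variables, $f_i\sim g_i$ and $f_i:Z_i[\ff]$ hold by hypothesis, and $g_i:Z_i[\bg]$ holds because $Z_i[\ff]\sim Z_i[\bg]$ in $P'$.
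\end{proof}

\begin{proposition}\label{prop:exhaust}
Every context is the precontext of a stage. If $\bX\vdash K$ is derivable, then $K$ holds in a stage with precontext $\bX$.
\end{proposition}

\begin{proof}
We use induction on derivations. By Lemma \ref{lem:transport} with $\ff=\bg$ the identity, two stages with the same precontext are contained in a third. So all premises with context $\bX$ may be assumed to hold in a single stage.

The conclusions of (var) and (eq) then hold in that stage. For (ctx), take the empty stage or add a variable. For (ax), adjoin the axiom, which is ready by the identity map. For (sub) and (sub$\equiv$), apply Lemma \ref{lem:transport} to a stage in which the first premise holds. In the case of (sub$\equiv$) it gives $e[\ff]\sim e'[\ff]\sim e'[\bg]$ for the two sides $e,e'$ of that premise, and $U[\ff]\sim U[\bg]$ if they are terms of sort $U$.
\end{proof}

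\section{Some consequences of coherence}
\label{sec:consequences}

Let $P$ and $Q$ be stages of $\bbA$ and $\bbB$, and let $\Gamma$ be a product context of their precontexts. A pair of sorted terms $a\in P$, $b\in Q$ is \emph{lower} if $a\in P^-$ or $b\in Q^-$. Let $\Gamma^-$ be the sublist of $\Gamma$ that declares the $xy$ with $(x,y)$ lower. Thus $\Gamma^-=\partial\Gamma$ if both $P$ and $Q$ add a variable to their predecessors, and $\Gamma^-=\Gamma$ otherwise.

\begin{remark}\label{rem:termination}
By \eqref{eq:star}, each argument of a left product, right product or product sort of $(a,b)$ is a product of a lower pair. Induction on $\Ht(P)+\Ht(Q)$ shows that the recursion of \S\ref{sec:tensor} terminates on $(a,b)$, and that products of each applicable kind exist. By Proposition \ref{prop:exhaust}, this covers all derivable sorted terms.
\end{remark}

From now on, $\vdash$ and $\approx$ applied to product expressions refer to the pretheory $\bbA\otimes\bbB$.

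\begin{definition}
The pair $(P,Q)$ is \emph{coherent} if every product context $\Gamma$ as above is a context, and the following hold for all $a=u^U$, $a'=u'^{\,U'}$ in $P$ and $b=v^V$, $b'=v'^{\,V'}$ in $Q$.
\begin{enumerate}[label=(\arabic*),noitemsep]
\item If $u=u'$ and $v=v'$, then $E\approx E'$ in $\Gamma^-$ for all product sorts $E$ of $(a,b)$ and $E'$ of $(a',b')$.
\item $\Gamma\vdash e:E$ for all products $e$ and product sorts $E$ of $(a,b)$.
\item If $u\sim u'$ and $v\sim v'$, then $e\approx e'$ in $\Gamma$ for all products $e$ of $(a,b)$ and $e'$ of $(a',b')$.
\end{enumerate}
\end{definition}

\emph{For the rest of this section, assume that $P$ and $Q$ have positive height, and that $(P^-,Q)$ and $(P,Q^-)$ are coherent.}

\begin{lemma}\label{lem:context}
$\Gamma^-$ is a context, and statements (2) and (3) for $(P^-,Q)$ and $(P,Q^-)$ are valid in $\Gamma^-$.
\end{lemma}

\begin{proof}
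The list $\Gamma^-$ is the union of two sublists, which are product contexts for $(P^-,Q)$ and $(P,Q^-)$, and hence contexts. Each sort in $\Gamma^-$ is thus well-formed over some of the declarations that precede it. Weakening, applied successively along the list, gives the first claim. The second also follows by weakening.
\end{proof}

Replacing the sort of a sorted term by the canonical one never leads out of a fragment. So (3) gives:
\begin{equation}\tag{$\dagger$}\label{eq:dagger}
\parbox{0.88\textwidth}{The products of a lower pair are provably equal in $\Gamma^-$ to one another, and to the products of any pair obtained from it by making one or both sorts canonical.}
\end{equation}

Say that $F(\mathbf e)$ and $F(\mathbf e')$ \emph{match} if $e_i\approx e'_i$ in $\Gamma^-$ for all $i$. By congruence, matching expressions are provably equal in $\Gamma^-$, or in a context extending it, as soon as one of them is well-formed there.

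\begin{lemma}[Substitution]\label{lem:subst}
Let $\ff:G\to P$ and $\bg:H\to Q$ be maps of stages, and let $\Delta$ be a product context for $(G,H)$. For each variable $z_iw_j$ of $\Delta^-$, let $h_{ij}$ be a product of $(f_i,g_j)$. Let $c\in G$ and $d\in H$ be sorted terms.
\begin{enumerate}[label=(\alph*),noitemsep]
\item If $(c,d)$ is lower, and $e$ and $e'$ are products of $(c,d)$ and $(c[\ff],d[\bg])$, then $e[\bh]\approx e'$ in $\Gamma^-$.
\item If $e$ and $e'$ are left products of $(c,d)$ and $(c[\ff],d[\bg])$, then $e[\bh]$ matches $e'$. The same holds for right products and for product sorts.
\item If $\Delta^-\vdash K$ is derivable, then so is $\Gamma^-\vdash K[\bh]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Maps of stages take lower pairs to lower pairs. We prove (b) and (a) together, by induction on the expression $e$.

In (b), the head symbols agree. Each argument of $e$ is a product of a lower pair $(c_0,d_0)$. The corresponding argument of $e'$ is a product of $(c_0[\ff],d_0[\bg])$ with one or both sorts made canonical. Now apply (a) to the argument of $e$, and then \eqref{eq:dagger}.

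In (a), if $e=z_iw_j$, then $e[\bh]=h_{ij}$ and the claim is \eqref{eq:dagger}. Otherwise $e$ is, say, a left product. Choose a left product $e''$ of $(c[\ff],d[\bg])$. By \eqref{eq:dagger} we have $e''\approx e'$, so $e''$ is well-formed. By (b), $e[\bh]$ matches $e''$. Hence $e[\bh]\approx e''\approx e'$.

For (c), let $z_iw_j:E$ be a declaration of $\Delta^-$. Choose a product $e'$ and a product sort $E'$ of the image of the lower pair $(z_i,w_j)$. Then $\Gamma^-\vdash e':E'$ by Lemma \ref{lem:context}. Moreover $h_{ij}\approx e'$ by (a), and $E[\bh]$ matches $E'$ by (b). So $\Gamma^-\vdash h_{ij}:E[\bh]$, and the rule (sub) applies.
\end{proof}

\section{Every pair of stages is coherent}
\label{sec:induction}

\begin{proposition}\label{prop:coherent}
Every pair $(P,Q)$ of stages is coherent.
\end{proposition}

\begin{proof}
There is nothing to prove if $P$ or $Q$ has height $0$. Assume that the claim holds when $\Ht(P)+\Ht(Q)<n$. Then \S\ref{sec:consequences} applies to every pair of stages of positive height with $\Ht(P)+\Ht(Q)\le n$. We prove each step below \emph{for all such pairs} before passing to the next.

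Each step uses one kind of axiom, always in the same way. We start from instances of axioms $\alpha$ in $P$ and $\beta$ in $Q$, supplied by \eqref{eq:star}. Lemma \ref{lem:generic} gives maps of stages $\ff:G\to P$ and $\bg:H\to Q$, with attached sorted terms $c,c'\in G$ and $d,d'\in H$. The context of $\alpha\odot\beta$ is $\Delta^-$, where $\Delta$ is the tensor product of the precontexts of $G$ and $H$. Since $\Ht(G)+\Ht(H)\le n$, the earlier steps apply to $(G,H)$, and we use them to derive the presuppositions of $\alpha\odot\beta$. That axiom is then derivable, and Lemma \ref{lem:subst} carries it to $\Gamma^-$. We call this \emph{instantiating} $\alpha\odot\beta$.

In particular, every $b=v^V\in Q$ arises as $d[\bg]$, where $\beta$ is the axiom introducing the head of $V$ and $v$ is the appended term. We call this $\beta$ the \emph{sort axiom of $b$}, and likewise for $a\in P$.

\step{1}{sort $\odot$ sort} \emph{Any two product sorts of $(a,b)$ are provably equal in $\Gamma^-$.}

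Let $\alpha$ and $\beta$ be the sort axioms of $a$ and $b$. The presupposition of $\alpha\odot\beta$ is $\Delta^-\ctx$, which is Lemma \ref{lem:context}. Instantiating gives a well-formed sort that matches every product sort of $(a,b)$.

It follows that $\Gamma$ is a context, since it extends $\Gamma^-$ by at most one declaration, whose sort is a product sort.

\step{2}{sort equality $\odot$ sort} \emph{Statement (1) holds.}

By symmetry we may assume $b=b'$. We have $U\sim\Type(u)\sim U'$, and $u^{U''}\in P$ for every $U''\sim U$. By \eqref{eq:star} and Step 1, we may assume that $(U,U')$ is a generating pair.

If it is a congruence pair, the product sorts match: use (3) for $(P,Q^-)$ in the last row and (3) for $(P^-,Q)$ in the other rows. They are well-formed by Step 1. If it is an instance of a sort equality axiom $\alpha$, let $\beta$ be the sort axiom of $b$. Step 1 gives the presuppositions of $\alpha\odot\beta$. Instantiating gives an equality whose sides match the two product sorts.

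\step{3}{term $\odot$ sort} \emph{Statement (2) holds.}

By Step 2, it suffices to type $e$ with one product sort, for one choice of sorts of $u$ in $P$ and $v$ in $Q$. If $e=xy$, its declaration in $\Gamma$ does this. Otherwise, by symmetry, $e$ is a left product, and so it is also a left product of $(u,b)$. Let $\alpha$ introduce the head of $u$, and let $\beta$ be the sort axiom of $b$. Step 1 gives the presupposition of $\alpha\odot\beta$. Instantiating gives $e_0:E_0$, where $e_0$ matches $e$ and $E_0$ matches the product sorts of $(u,b)$.

In particular, all products are well-formed in $\Gamma$.

\step{4}{term $\odot$ sort equality} \emph{If $u=u'$ and $v=v'$, then any left products of $(a,b)$ and $(a',b')$ are provably equal in $\Gamma$. By symmetry, so are any right products.}

Left products do not depend on the sort of $u$, so we take it to be canonical. As in Step 2, we may assume that $V=V'$ or that $(V,V')$ is a generating pair.

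If $V=V'$ or $(V,V')$ is a congruence pair, the left products match by (3) for $(P^-,Q)$. If $(V,V')$ is an instance of a sort equality axiom $\beta$, let $\alpha$ introduce the head of $u$. The sides of $\alpha\odot\beta$ are left products of $(c,d)$ and $(c,d')$. Both have sort $\langle c,d\rangle$ by Steps 2 and 3, so the presuppositions hold. Instantiating gives an equality whose sides match the two left products.

\step{5}{term $\odot$ term} \emph{Statement (3) holds when $u=u'$ and $v=v'$.}

If $u$ and $v$ are both variables, there is only one product. If exactly one is a variable, Step 4 applies. If neither is, by Step 4 it suffices to equate one right product with one left product. Let $\alpha$ and $\beta$ introduce the heads of $u$ and $v$. Step 3 gives the presuppositions of $\alpha\odot\beta$, whose sides are a right and a left product of $(c,d)$. Instantiating gives the required equality.

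\step{6}{term equality $\odot$ sort} \emph{Statement (3) holds.}

By symmetry we may assume $b=b'$. By Step 5 we are free to choose the sorts of $u,u'$ and the two products. So by \eqref{eq:star} we may assume that $(u,u')$ is a generating pair.

If it is a congruence pair, the left products match by (3) for $(P^-,Q)$. If it is an instance of a term equality axiom $\alpha$, let $\beta$ be the sort axiom of $b$. By Step 3, the sides of $\alpha\odot\beta$ have sorts $\langle c,d\rangle$ and $\langle c',d\rangle$. These differ only in the last row. There (3) for $(G,H^-)$ applies, because the terms of $c$ and $c'$ are related in $G$. So the two sorts are provably equal, and the presuppositions hold. Since $c,c'\in G^-$, the pairs $(c,d)$ and $(c',d)$ are lower. Instantiating and using Lemma \ref{lem:subst}(a), we equate the products of $(c[\ff],b)$ and $(c'[\ff],b)$, as required.
\end{proof}

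\begin{theorem}\label{th:main}
Let $J$ and $J'$ be derivable judgments of generalized algebraic theories $\bbA$ and $\bbB$. Whenever $J\odot J'$ is defined, it is derivable in $\bbA\otimes\bbB$. Hence $\bbA\otimes\bbB$ is a theory.
\end{theorem}

\begin{proof}
Write $J=(\bX\vdash K)$. By Proposition \ref{prop:exhaust}, $K$ holds in a stage with precontext $\bX$. Let $P$ be the successor of that stage which adds only the extra variable of $\bX^+$, if there is one. The sorted terms $a,a'$ attached to $J$ lie in $P$. Their underlying terms are related, and they are identical unless $J$ is a term equality. Construct $Q$ from $J'$ in the same way, and put $\Gamma=\bX^+\otimes\bY^+$.

The context of $J\odot J'$ is $\Gamma^-$, and $(P,Q)$ is coherent by Proposition \ref{prop:coherent}. The first two forms in \eqref{eq:odot} are derivable by (1). In the last two we have $\Gamma^-=\Gamma$, and they are derivable by (2) and (3). Taking $J$ and $J'$ to be axioms shows that $\bbA\otimes\bbB$ is a theory.
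\end{proof}

\section{Two-sided substitution and symmetry}
\label{sec:further}

The proof also yields two results of \cite[\S6 and \S8]{Alm25}.

\begin{corollary}
Let $\ff:\bX\to\bZ$ and $\bg:\bY\to\bW$ be context morphisms in $\bbA$ and $\bbB$. Then $\ff\otimes\bg$ is a context morphism $\bX\otimes\bY\to\bZ\otimes\bW$. For well-formed terms $u$ in $\bZ$ and $v$ in $\bW$, we have $(u\otimes v)[\ff\otimes\bg]\approx u[\ff]\otimes v[\bg]$.
\end{corollary}

\begin{proof}
Proposition \ref{prop:exhaust} and Lemma \ref{lem:transport} give stages $G\ni u$ and $P$, with precontexts $\bZ$ and $\bX$, such that $\ff$ is a map $G\to P$. Choose $\bg:H\to Q$ likewise. Replace all four stages by successors that add nothing. Then $\ff$ and $\bg$ are maps of stages, and every pair is lower. Apply Lemma \ref{lem:subst} with $\bh=\ff\otimes\bg$. Part (c), applied to the variables, gives the first claim. Part (a) and \eqref{eq:dagger} give the second.
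\end{proof}

\begin{corollary}
$\bbA\otimes\bbB\cong\bbB\otimes\bbA$.
\end{corollary}

\begin{proof}
Exchange the two components of each symbol and variable, and transpose each matrix of arguments. This takes products, product sorts and product contexts for $(\bbA,\bbB)$ to those for $(\bbB,\bbA)$. The proof of Theorem \ref{th:main} derives \eqref{eq:odot} for any choice of these. So the transpose of each axiom of $\bbA\otimes\bbB$ is derivable in $\bbB\otimes\bbA$. Transposition is therefore an interpretation, and transposing back is its inverse.
\end{proof}

\appendix
\section{Generalized algebraic theories}

Terms are built from variables and term symbols, and a sort is a sort symbol applied to terms. A \emph{precontext} $\bX=(x_i:X_i)_i$ declares distinct variables, each $X_i$ involving only earlier ones. A \emph{judgment} is $\bX\ctx$ or $\bX\vdash K$, where $K$ is an \emph{assertion} of one of four kinds. Each kind has \emph{presuppositions}, taken in the same precontext:
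\[
\begin{array}{l|cccc}
\text{assertion}&U\tp&u:U&U\equiv U'\tp&u\equiv u':U\\\hline
\text{presuppositions}&\bX\ctx&U\tp&U\tp,\ \ U'\tp&u:U,\ \ u':U
\end{array}
\]
A \emph{pretheory} has one introduction axiom $\bZ\vdash S(\mathbf z)\tp$ or $\bZ\vdash s(\mathbf z):U$ for each symbol, where $\mathbf z$ lists the variables of $\bZ$. It may also have any set of sort and term equality axioms. Symbols always take the number of arguments that their axioms prescribe. We write $e[\ff]$ for the simultaneous substitution of $f_i$ for $z_i$. The inference rules are as follows.
\begin{description}[noitemsep]
\item[(ctx)] Infer $\varnothing\ctx$. From $\bX\vdash U\tp$ infer $(\bX,x:U)\ctx$, for $x$ fresh.
\item[(var)] From $\bX\ctx$ infer $\bX\vdash x_i:X_i$.
\item[(eq)] Both equalities are reflexive on derivable sorts and terms, symmetric, and transitive. Given $U\equiv U'\tp$, from $u:U$ infer $u:U'$, and from $u\equiv u':U$ infer $u\equiv u':U'$.
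\item[(ax)] From the presuppositions of an axiom infer the axiom.
\item[(sub)] From $\bZ\vdash K$, $\bX\ctx$ and all $\bX\vdash f_i:Z_i[\ff]$, infer $\bX\vdash K[\ff]$.
\item[(sub$\equiv$)] From $\bZ\vdash U\equiv U'\tp$, $\bX\ctx$ and all $\bX\vdash f_i\equiv g_i:Z_i[\ff]$, infer $\bX\vdash U[\ff]\equiv U'[\bg]\tp$. With first premise $\bZ\vdash u\equiv u':U$ instead, infer $\bX\vdash u[\ff]\equiv u'[\bg]:U[\ff]$.
\end{description}
These are Cartmell's rules, except that he postulates (sub) only for introduction axioms and proves the general case as his substitution lemma. (The variant used in \cite{Alm25} to control heights has the same derivable judgments.) A \emph{context} is a precontext $\bX$ with $\bX\ctx$ derivable. A \emph{context morphism} $\bX\to\bZ$ between contexts is a list $\ff$ with all $\bX\vdash f_i:Z_i[\ff]$ derivable. A \emph{theory} is a pretheory whose axioms are all derivable.

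We use the following structural facts \cite[\S1.7]{Car78}. They apply to any pretheory, since its derivable axioms, with the symbols they introduce, form a theory with the same derivable judgments.
\begin{enumerate}[label=(C\arabic*),noitemsep]
\item If $\bX\vdash K$ is derivable, then so are $\bX\ctx$ and its presuppositions.
\item If $\bX\vdash u:U$ and $\bX\vdash u:U'$ are derivable, then so is $\bX\vdash U\equiv U'\tp$.
\item If $F(\mathbf e)$ is a derivable sort or term in $\bX$, then the axiom introducing $F$ is derivable, and $\mathbf e$ is a context morphism from $\bX$ to the context of that axiom.
\end{enumerate}

In a context $\bX$, an expression is \emph{well-formed} if it is a derivable sort or a derivable term of some sort. We write $e\approx e'$, and say that $e$ and $e'$ are \emph{provably equal}, if $e\equiv e'\tp$ is derivable or $e\equiv e':E$ is derivable for some $E$. The following consequences are used without further comment.
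\begin{itemize}[noitemsep]
\item By (C1) and (C2), $\approx$ is an equivalence relation on well-formed expressions. If $e:E$, $e\approx e'$ and $E\approx E'$, then $e\equiv e':E'$ and $e':E'$ are derivable.
\item \emph{Weakening.} If $\bZ\vdash K$ is derivable and the context $\bX$ contains every declaration of $\bZ$, then $\bX\vdash K$ is derivable. This follows from (var) and (sub).
\item \emph{Congruence.} If $F(\mathbf e)$ is well-formed and $e_i\approx e'_i$ for all $i$, then $F(\mathbf e)\approx F(\mathbf e')$. By (C3) and the first item, this is (sub$\equiv$) applied to $F(\mathbf z)\equiv F(\mathbf z)$.
\end{itemize}

\end{document}
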